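\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\bB{\mathbb B}
\newcommand\bK{\mathbb K}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\MW{\mathcal E^{\rm MW}}
\newcommand\sd{\mathsf d}
\newcommand\se{\mathsf e}
\newcommand\sj{\mathsf j}
\newcommand\sn{\mathsf n}
\newcommand\sv{\mathsf v}
\newcommand\sN{\mathsf N}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\mes{mes}
\DeclareMathOperator\supp{supp}
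\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Span{span}

\begin{document}
\title{Sharp spectral asymptotics for the generic magnetic Schr\"odinger operator in high even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Ivrii's conjecture on the remainder in the magnetic Weyl formula in every even dimension $d\ge d_0$, where $d_0$ is an absolute constant. Let $h$ be the Planck constant and $\mu\le ch^{-1}$ the intensity of the field. For an open dense set of magnetic fields and \emph{every} smooth potential the remainder is $O(\mu^{-1}h^{1-d}+\mu^{d/2}h^{-d/2})$ if the field has full rank, and $O(\mu^{-1/2}h^{1-d}+\mu^{d/2}h^{-d/2})$ if it degenerates. For generic potentials the second term is absent. All degenerations and resonances of a generic field are covered, and no correction term is needed.
\end{abstract}

\section{Introduction}

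We study the operator
\begin{equation}
A=\frac12\Bigl(\sum_{j,k}P_jg^{jk}(x)P_k-V\Bigr),\qquad P_j=hD_j-\mu V_j,\qquad 0<h\le1,\quad 1\le\mu\le ch^{-1},
\end{equation}
in $L^2(\bR^d)$, $d=2r$. Its coefficients are real and smooth, and $(g^{jk})$ is uniformly positive definite. The functions $g^{jk}$, $V$ and $F_{jk}=\partial_jV_k-\partial_kV_j$ are bounded with all their derivatives. Let $e(x,y,\tau)$ be the kernel of the spectral projector of $A$, and let $\pm if_j$, $0\le f_1\le\dots\le f_r$, be the eigenvalues of $(g^{jk})(F_{kl})$. The leading term of the local spectral asymptotics \cite{CdV,De} is the Magnetic Weyl Expression
\begin{equation}\label{MW}
\begin{gathered}
\MW(x,\tau)=(2\pi)^{-r}\mu^rh^{-r}\sum_{\alpha\in\bZ_+^r}\theta\bigl(\tau-E_\alpha(x)\bigr)f_1\cdots f_r\sqrt g,\\
E_\alpha=\frac12\Bigl(\mu h\sum_j(2\alpha_j+1)f_j-V\Bigr),
\end{gathered}
\end{equation}
where $g=\det(g^{jk})^{-1}$ and $\theta$ is the Heaviside function.

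For fields of full rank Ivrii \cite{I1} obtained the remainder estimate $O(\mu^{-1}h^{1-d})$ under a microhyperbolicity condition. Neither this condition nor the full rank condition holds for a dense set of operators. This led him to the following conjecture \cite[Conjecture 1]{I0}. We omit its part (i), which is the rough estimate $O(\mu h^{1-d})$.

\begin{conjecture}
Let $d$ be even and fix the metric.

(ii) For a generic field and any $V$, the error in the Magnetic Weyl formula is $O(\mu^{-1}h^{1-d}+\mu^rh^{-r})$ if the field has full rank, and $O(\mu^{-1/2}h^{1-d}+\mu^rh^{-r})$ if it does not.

(iii) If $V$ is generic as well, the term $\mu^rh^{-r}$ can be dropped.

Here ``generic'' means outside a closed nowhere dense set.
\end{conjecture}

Ivrii treated $d=2$ and $d=4$ in \cite{I2,I3,I0}, see also \cite{I4}, in some cases with correction terms added to \eqref{MW}. His proofs use canonical forms of generic closed 2-forms \cite{Ma} and a case by case analysis of resonances. In higher dimensions there are no such canonical forms, the corank of a generic field can exceed $2$, and different resonances meet. For $\mu h=1$ and fields of full rank there are precise results on spectral clusters, see e.g.\ \cite{Ch}. We know of no published result on the conjecture for $d\ge6$.

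We prove both parts in all but finitely many even dimensions. Let $\bB=\overline{B(0,2)}$ and $\psi\in C_0^\infty(B(0,1))$. Put
\begin{equation}
\cR=\begin{cases}\mu^{-1}h&\text{if }\det(F_{jk})\ne0\text{ on }\supp\psi,\\ \mu^{-1/2}h&\text{otherwise.}\end{cases}
\end{equation}
In the two theorems $d_0$ is an absolute constant, $d\ge d_0$ is even, $(g^{jk})$ is fixed, and $\tau$ runs over a bounded interval.

\begin{theorem}\label{thm1}
There is an open dense subset of $C^\infty(\bB)^d$ such that, if $(V_1,\dots,V_d)|_\bB$ belongs to it, then for every potential $V$
\begin{equation}
\Bigl|\int\bigl(e(x,x,\tau)-\MW(x,\tau)\bigr)\psi(x)\,dx\Bigr|\le C\cR h^{-d}+C\mu^rh^{-r}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
There is an open dense subset of $C^\infty(\bB)^{d+1}$ such that, if $(V_1,\dots,V_d;V)|_\bB$ belongs to it, then
\begin{equation}
\Bigl|\int\bigl(e(x,x,\tau)-\MW(x,\tau)\bigr)\psi(x)\,dx\Bigr|\le C\cR h^{-d}.
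\end{equation}
\end{theorem}

\begin{remark}
(i) The constant $C$ does not depend on $\mu,h,\tau$. No assumption on the sign or on the critical points of $V$ is made in Theorem \ref{thm1}.

(ii) The term $\mu^rh^{-r}$ is the weight of one Landau level. If $V=\sum f_j$ on an open set and $(\mu h)^{-1}$ is an odd integer, then \eqref{MW} itself has a jump of this size at $\tau=0$. For $\mu\le h^{-(d-2)/(d+2)}$ this term is absorbed by the first one.

(iii) For $\mu h=1$ and $k=h^{-2}$, Theorem \ref{thm2} gives the remainders $O(k^{r-1})$ and $O(k^{r-3/4})$ in the local form of Demailly's formula, whose main term is of order $k^r$.

(iv) The constant $d_0$ is effective but enormous. We prove nothing for $d<d_0$.
\end{remark}

We follow Ivrii's scheme. The phase space is partitioned, on each element the trace of the propagator is shown to be small for $T_0\le|t|\le T_1$, and a Tauberian argument is applied. The drift, the inner and outer zones, and the corrected actions and Pfaffian used below have their prototypes in \cite{I1} and \cite[\S1.2]{I3}.

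The difference is that we use no canonical forms. Outside a set of large codimension a closed 2-form has many infinitesimal symmetries to a high order, even where it degenerates. Each of them gives an operator whose commutator with $A$ is a component of the drift. All losses in this construction are powers with exponents \emph{independent of $d$}. The set where the drift is slower than $\rho$ has measure about $\rho^{r}$, so for large $d$ this gain beats the losses. In what finally remains, at most one Landau level is close to the given energy.

\paragraph{Plan of the paper.}
In section \ref{s2} we define the generic sets and construct the symmetries and the adiabatic invariants. Section \ref{s3} contains general facts about commutators and traces. In section \ref{s4} we prove the remainder estimates with a mollified main part. In section \ref{s5} we replace this main part by the Magnetic Weyl Expression.

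\section{Geometry and Preliminary Analysis}\label{s2}

Replacing $V$ by $V+2\tau$ we assume that $\tau=0$; our conditions will involve only $\nabla V$. We call the settings of Theorems \ref{thm1} and \ref{thm2} the \emph{general case} and the \emph{generic case}. Put
\[
\varepsilon=\mu h,\qquad\kappa=\mu^{-1},\qquad\text{so that}\quad h=\varepsilon\kappa,\quad h\le\varepsilon\le c,\quad \mu^rh^{-r}=\varepsilon^rh^{-d}.
\]
Large constants $C$ and small constants $\epsilon,u_0,h_0$ may depend on $d$ and on the operator. Three exponents do not:
\[
N=10^5,\qquad B\ \text{ from Proposition \ref{pairs}},\qquad M=20NB.
\]
In this section $M$ is treated as an arbitrary integer, and \emph{all exponents denoted by $b$ depend on $N$ only}. So the choice is not circular. We write $C(M)$ for numbers depending only on $M$ and $N$. The parameter $u$ lies in $(0,u_0]$. We denote by $S(\delta)$ the class of functions with $|\partial^\beta\varphi|\le C_\beta\delta^{-|\beta|}$.

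We regard $F$ as a closed 2-form. Define the Pfaffian $\varpi=\pm f_1\cdots f_r$ by $F^r/r!=\varpi\sqrt g\,dx$. There is a smooth skew-symmetric map $\Lambda$ from covectors to vectors with $\iota_{\Lambda\xi}F=\varpi\xi$. Its norm is $f_2\cdots f_r$, and its rank is at most $2$ on $\Sigma=\{\varpi=0\}$. Put
\begin{equation}
X=\Lambda\,d\varpi,\qquad\sigma=|\varpi|+|X|+\kappa^{1/N}.
\end{equation}

\subsection{Exceptional jets}

Let $\sj(y)$ be the $2^N$-jet of $F$ in the normal coordinates centred at $y$ which correspond to a fixed smooth orthonormal frame. In the generic case we append $\nabla V(y)$ to $\sj(y)$. So $\sj$ maps $\bB$ to a fixed Euclidean space of jets, and we work in a bounded part of this space.

A \emph{resonance} is a relation $m\cdot f=0$ with $m\in\bZ^r$, $0<|m|_1\le3$. Let $\cZ_k$ be the set of jets with $k$ linearly independent resonances. It has codimension at least $k$. An index $j$ is \emph{$u$-regular} if
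\[
|m\cdot f|\ge\epsilon_0u\qquad\text{whenever }|m|_1\le3,\ m_j\ne0.
\]
If more than $3(k-1)$ indices are not $u$-regular, there are $k$ independent vectors $m$ violating this inequality. We fix $\epsilon_0$ so small that the distance from the jet to $\cZ_k$ is then less than $u$.

A set $I$ of indices is \emph{admissible} if $\#I\ge r-3M$ and the $f_j$, $j\in I$, are simple and non-zero. Let $\bK_j$ be the corresponding eigenplanes of $F(0)$. Put $\bK''=\bigoplus_{j\in I}\bK_j$ and $\bK'=(\bK'')^\perp$, and let $x_i'$ be orthonormal coordinates on $\bK'$. Vectors of $\bK''$ are called \emph{vertical}. Near the origin $F$ is non-degenerate on $\bK''$. So we can define a vertical field $\Xi\varphi$ for each function $\varphi$, and fields $\cX_i=\partial/\partial x_i'+(\text{vertical})$, by
\[
F(\Xi\varphi,z)=z\varphi,\qquad F(\cX_i,z)=0\qquad\text{for all vertical }z.
\]
For an element $w$ of the free Lie algebra with $\dim\bK'\le6M$ generators, let $\cX_w$ be the corresponding combination of brackets of the $\cX_i$. Let $|w|$ be the Euclidean norm of $w$ as a noncommutative polynomial. Put
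\[
Z_w=\cX_w(0),\qquad U_n=\Span\{Z_w,\,F(0)Z_w:\ \deg w<n\},\qquad U=U_{2^N}.
\]
Then $\bK'\subset U_n$ for $n\ge2$, and $\dim U\le C(M)$.

\begin{proposition}\label{free}
Let $2\le n<2^N$. Assume that $f_j\ge\epsilon u$ for $j\in I$ and that $|Z_w|\ge\epsilon u^b|w|$ for $\deg w<n$. Let $w$ be homogeneous of degree $n$ with $|w|=1$, and let $z\in U_n^\perp$. Then there is a closed polynomial form $F'$, linear in $z$ and vanishing at $0$, such that replacing $F$ by $F+F'$ adds $z$ to $Z_w$ and does not change the vectors of lower degree. The coefficients of $F'$ are $O(u^{-b'}|z|)$, where $b'$ depends only on $b$ and $n$.
\end{proposition}

\begin{proof}
We start with an observation of H\"ormander and Melin \cite{HM}. Fix an ordered homogeneous basis of the free Lie algebra. By the Poincar\'e--Birkhoff--Witt theorem, the ordered products $w_1\cdots w_l$ of total degree less than $n$ form a basis of the noncommutative polynomials of degree less than $n$. At the origin $\cX_{w_1}\cdots\cX_{w_l}$ equals $Z_{w_1}\cdots Z_{w_l}$ plus derivatives of lower order, and the $Z_{w_i}$ belong to an independent system. Choosing the Taylor coefficients of orders $0,\dots,n-1$ in turn, we obtain a polynomial $\varphi$ with arbitrarily prescribed values
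\[
\cX_{i_1}\cdots\cX_{i_l}\varphi(0),\qquad 0\le l<n.
\]
Moreover, $d\varphi(0)$ can be any covector taking the resulting values on the vectors $Z_{w'}$, $\deg w'<n$. There are $n$ steps, and each loses a power of $u$ depending only on $b$ and $n$.

Take $\zeta$ with all these values equal to zero and $d\zeta(0)=\iota_zF$. Then $\Xi\zeta(0)=z$. Let $w_{i_1\dots i_n}$ be the coefficients of $w$. Take $\varphi_i$ with zero values for $l<n-1$ and with $\cX_{i_1}\cdots\cX_{i_{n-1}}\varphi_i(0)=w_{i_1\dots i_{n-1}i}$. Put $F'=\sum d(\zeta\varphi_i)\wedge dx'_i$. The new fields are $\cX_i'=\cX_i+\varphi_i\,\Xi\zeta+\zeta\,\Xi\varphi_i$. For $m\le n$ write
\[
\cX'_{i_1}\cdots\cX'_{i_m}-\cX_{i_1}\cdots\cX_{i_m}=\sum_l\cX_{i_1}\cdots\cX_{i_{l-1}}(\cX'_{i_l}-\cX_{i_l})\cX'_{i_{l+1}}\cdots\cX'_{i_m}.
\]
At the origin only the term with $l=m=n$ survives, and it equals $w_{i_1\dots i_n}z$.
\end{proof}

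Let $\cZ$ be the closure of the union of $\cZ_M$ and the set of jets for which, with some admissible $I$, one of the following holds:
\begin{itemize}
\item[(a)] for some $2\le n<2^N$ the map $w\mapsto Z_w$ is injective on $\{\deg w<n\}$, and $Z_w\in U_n$ for some homogeneous $w\ne0$ of degree $n$;
\item[(b)] the vectors $\nabla f_j$, $j\in I$, are linearly dependent;
\item[(c)] (in the generic case only) $\nabla V\in U+\Span\{\nabla f_j:j\in I\}$.
\end{itemize}
This set is semialgebraic. Put $\sd(y)=\dist(\sj(y),\cZ)$.

\begin{proposition}\label{codim}
{\rm(i)} If $d\ge C(M)$, then $\cZ$ has codimension at least $M$.

{\rm(ii)} Let $\sd(y)\ge u$ and let $I$ be the set of indices which are $u$-regular at $y$. Then $I$ is admissible, and $|Z_w|\ge\epsilon u^b|w|$ for $\deg w<2^N$. The map $z\mapsto(zf_j)_{j\in I}$ has a right inverse of norm $O(u^{-1})$. In the generic case the distance from $\nabla V$ to the subspace in {\rm(c)} is at least $u$.
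\end{proposition}

\begin{proof}
(i) It suffices to count the codimension for fixed $F(0)$ and $I$. Condition (a) is an equation
\[
Z_w=\sum_{w'}\bigl(\lambda_{w'}Z_{w'}+\lambda'_{w'}F(0)Z_{w'}\bigr)
\]
for the jet and at most $C(M)$ further unknowns $w,\lambda,\lambda'$. By Proposition \ref{free} its differential has rank at least $d-\dim U$. So (a) has codimension at least $d-C(M)$.

In coordinates adapted to the eigenplanes $\nabla f_j=\nabla F_{2j-1,2j}$. These vectors can be changed arbitrarily by adding multiples of $d(x_kx_{2j-1})\wedge dx_{2j}$ to $F$. So (b) has codimension at least $r$. Clearly (c) has codimension at least $r-C(M)$.

(ii) The set $I$ is admissible because $\cZ_M\subset\cZ$. Suppose the bound for $Z_w$ holds in degrees less than $n$. By Proposition \ref{free}, $\dist(Z_w,U_n)\ge\epsilon u^{b'+1}|w|$ in degree $n$, since otherwise a perturbation smaller than $u$ would produce (a). Together with the upper bound $|Z_w|\le Cu^{-b}|w|$ this completes the induction. The last two assertions follow from (b) and (c) in the same way.
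\end{proof}

\subsection{Generic conditions}

\begin{proposition}\label{measure}
For an open dense set of coefficients the following estimates hold for subsets of $\bB$:
\begin{gather}
\mes\{\sd\le u\}\le Cu^M,\qquad \mes\{|\varpi|\le\gamma,\ |X|\le s\}\le C\gamma s^{3/2},\label{m1}\\
\mes\{|\varpi|\le\gamma,\ \sd\le u\}\le C\gamma u^{M/3},\qquad\int_{|\varpi|\le\gamma}f_1\,dx\le C\gamma^2.\label{m2}
\end{gather}
Moreover, outside a set of measure $O(u)$ all indices are $2u$-regular, $|\varpi|\ge u$, and
\begin{equation}\label{sep}
|m\cdot f|\ge u^7\qquad\text{for all }m\in\bZ^r\setminus0\text{ with }\prod_j(1+|m_j|)\le u^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
(i) We use two theorems of Hironaka. First, a closed semialgebraic set is the image of a real analytic manifold of the same dimension under a proper analytic map \cite[Theorem 0.1]{BM1}. We apply this to $\cZ$ and to $\cZ_1$. Second, for a non-zero polynomial there is a proper analytic surjection $\pi$ from a manifold, which is an isomorphism off the zero set of the polynomial, such that the pulled back polynomial and $\det d\pi$ are locally monomials times units \cite{Hi,BM2}. We apply this to the polynomial $\varpi|X|^2$ on the space of jets.

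We require that on $\bB$ the map $\sj$ be transversal to the first two maps. We also require that it be transversal to the restriction of $\pi$ to each coordinate subspace, in a fixed locally finite family of compact charts. Since the maps are proper, these conditions are open. They are dense by Sard's theorem, because adding polynomials to $V_j$ and $V$ changes $\sj(y)$ arbitrarily.

(ii) Let $\pi'$ be the map onto $\cZ$. The map $(x,t)\mapsto\sj(x)-\pi'(t)$ is a submersion along its zero set. So $\{\sd\le u\}$ lies within $Cu$ of the projection of a compact piece of a manifold of dimension at most $d-M$. This gives the first estimate in \eqref{m1}. The same argument for $\cZ_1$ shows that all indices are $2u$-regular outside a set of measure $O(u)$.

(iii) We prove the second estimate in \eqref{m1} first for a bounded set in the space of jets. Put $p=f_2\cdots f_r$. Then $|X|\ge p\,|d\varpi|_{\bK_1}|$. For $k=1,2$ the derivative $\partial_k\varpi$ contains the free variable $\partial_kF_{12}$ with the coefficient $\pm p$. So for fixed $F(0)$ the set $\{|X|\le s\}$ has measure at most
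\[
C\min(1,sp^{-2})^2\le Cs^{3/2}p^{-3}.
\]
By Weyl's integration formula the density of $(f_j)$ is a constant times $\prod_{i<j}(f_i^2-f_j^2)^2\le Cp^4$. Integration over $f_1\le\gamma/p$ gives $C\gamma s^{3/2}$.

We transfer this bound to $\bB$ as in the proof of Bertini's theorem. Consider the $d$-dimensional manifold $\{(x,t):\sj(x)=\pi(t)\}$. By transversality, near each of its points the variables $t_i$ which vanish there and occur in the monomials are part of a coordinate system on it. The Jacobian of its projection to $x$ is comparable to the complementary minor $\det d\pi$ of the surjective matrix $(d\sj,-d\pi)$. Thus the measure in $\bB$ and the measure in the space of jets are locally given by the same monomial integrals, up to constant factors in the measure, in $\gamma$ and in $s$. This proves \eqref{m1}.

(iv) Put $s=u^{M/3}$. The part of the first set in \eqref{m2} where $|X|\le s$ is estimated by \eqref{m1}. On the rest $|d\varpi|\ge\epsilon s$. Cover the rest with bounded overlap by balls of radius $\epsilon's$ contained in $\{\sd\le2u\}$. In each ball the set $\{|\varpi|\le\gamma\}$ has relative measure $O(\gamma s^{-2})$. This gives the first estimate in \eqref{m2}. The second follows from $f_1\le C|\varpi|/|X|$ and \eqref{m1}.

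(v) By \eqref{m1}, $\mes\{|\varpi|\le u\}\le Cu$. Where $\sd\ge u$ and all indices are $u$-regular, $|\nabla(m\cdot f)|\ge\epsilon u|m|$ and $|\nabla^2(m\cdot f)|\le C|m|/u$. Using balls of radius $\epsilon'u^2$ we see that $|m\cdot f|<u^7$ there only on a set of measure $O(u^4)$. The number of vectors $m$ in \eqref{sep} is $O(u^{-3})$.
\end{proof}

From now on the coefficients belong to this open dense set.

\subsection{Symmetries of the magnetic field}

\begin{proposition}\label{sym}
Let $y,u,I$ be as in Proposition \ref{codim}{\rm(ii)}, and let $z\in U^\perp$, $|z|\le Cu^{-1}$.

{\rm(i)} In $B(y,\epsilon u)$ there are a vertical field $\ell$ and a function $\phi$, both in $u^{-b}S(u)$, such that $\ell(y)=z$ and $\se=\iota_\ell F+d\phi$ is $O(|x-y|^N)$.

{\rm(ii)} If $\delta\le u^2(|\varpi(y)|+|X(y)|)$, one can add to $\ell$ and $\phi$ terms of class $u^{-b}\delta^{N-2}S(\delta)$ so that $\se=0$ in $B(y,10\delta)$.
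\end{proposition}

\begin{proof}
(i) We use the normal coordinates at $y$. The linear function $\phi=-F(0)(z,x)$ satisfies $\cX_w\phi=O(|x|)$ for $\deg w\le2^{N-1}$.

Suppose that $\cX_w\phi=O(|x|^l)$ for $\deg w\le2n$. For basis elements $w$ of degree at most $n$, let $\varphi_w$ be the homogeneous part of degree $l$ of $\cX_w\phi$. Since $[\cX_w,\cX_{w'}]\phi=O(|x|^l)$, we have $Z_w\varphi_{w'}=Z_{w'}\varphi_w$. The $Z_w$ are independent constant vectors. By the Poincar\'e lemma there is a homogeneous polynomial $\varphi$ of degree $l+1$ with $Z_w\varphi=\varphi_w$. Then $\cX_w(\phi-\varphi)=O(|x|^{l+1})$ for $\deg w\le n$.

After $N-1$ steps $\cX_i\phi=O(|x|^N)$. Put $\ell=-\Xi\phi$. Then $\se$ vanishes on vertical vectors and $\se(\cX_i)=\cX_i\phi$. The bounds follow from Proposition \ref{codim}(ii).

(ii) In $B(y,C\delta)$ we have $\se\in\lambda S(\delta)$ with $\lambda=u^{-b}\delta^N$. We look for $\phi_1$ such that $\ell_1=-\varpi^{-1}\Lambda(\se+d\phi_1)$ is smooth; then $(\ell_1,\phi_1)$ is the correction. If $|\varpi(y)|\ge|X(y)|$, take $\phi_1=0$.

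Otherwise $|d\varpi(y)|\ge\epsilon|X(y)|\gg\delta$. Then $X/|X(y)|$ and $d\varpi/|d\varpi(y)|$ belong to $S(\delta)$ and are almost constant in the ball. Integrating along $X$ we find $\phi_0\in\delta\lambda S(\delta)$ such that $\se_1=\se+d\phi_0$ annihilates $X$.

On $\Sigma$ the range of $\Lambda$ is a plane, in which the kernel of $d\varpi$ is $\bR X$. Also $d\varpi(\Lambda\se_1)=-\se_1(X)=0$. Hence $\Lambda\se_1=\varphi X$ on $\Sigma$, where $\varphi=\langle\Lambda\se_1,X\rangle|X|^{-2}\in\delta^{-1}\lambda S(\delta)$. Put $\phi_1=\phi_0-\varphi\varpi$. Then
\[
\ell_1=\Lambda\,d\varphi-\varpi^{-1}(\Lambda\se_1-\varphi X)\in\delta^{-2}\lambda S(\delta)
\]
by Hadamard's lemma.
\end{proof}

\subsection{Drift and adiabatic invariants}

Let $\cP(\delta)$ be the class of polynomials in $P_1,\dots,P_d$, of bounded degree, with coefficients in $S(\delta)$. Since $[P_j,P_k]=i\varepsilon F_{jk}$ and $[P_j,\varphi]=-ih\partial_j\varphi$,
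\begin{equation}\label{PP}
[\cP(\delta),\cP(\delta)]\subset\varepsilon\cP(\delta)\qquad\text{for }\kappa\le\delta\le1.
\end{equation}
We quantize $\varphi(x)p^\beta$ as $\varphi\circ P^{(\beta)}$. Here $P^{(\beta)}$ is the fully symmetrized product and $S\circ T=\frac12(ST+TS)$. The quantization of a symbol $q$ is denoted by $\widehat q$. Put
\[
\{q,q'\}_0=\partial_pq\cdot\partial_xq'-\partial_xq\cdot\partial_pq',\qquad\{q,q'\}_F=-\sum F_{jk}\,\partial_{p_j}q\,\partial_{p_k}q'.
\]
If $\deg q\le2$ and the coefficients of $q,q'$ are in $S(\delta)$, then
\begin{equation}\label{quant}
\frac ih[\widehat q,\widehat{q'}]-\bigl(\mu\{q,q'\}_F+\{q,q'\}_0\bigr)^{\wedge}\in\begin{cases}\delta^{-1}\cP(\delta)&\text{always,}\\h\delta^{-2}\cP(\delta)&\text{if }\deg q'\le2.\end{cases}
\end{equation}
Indeed, $[P^{(\beta)},\cdot\,]$ with $|\beta|=2$ preserves symmetrized products when the coefficients are frozen, which gives the first line. For the second, expand the commutator into $\circ$-products by the Leibniz rule and reorder them using $S\circ(T\circ R)-T\circ(S\circ R)=\frac14[[S,T],R]$. Every error contains two derivatives of the coefficients.

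We have $A=\widehat a+O(h^2)$, where $a=a_0-\frac12V$ and $a_0=\frac12\sum g^{jk}p_jp_k$. Let $b_j(x,p)$ be the part of $2a_0$ which corresponds to the eigenplane $\bK_j(x)$. The symbols $a_0$ and $b_j$ commute with each other with respect to $\{\cdot,\cdot\}_F$.

\begin{proposition}\label{action}
Let $j$ be $u$-regular at $y$. In $B(y,\epsilon u)$ there is a polynomial $q_j(x,p)$ of degree $3$, with coefficients in $u^{-b}S(u)$, such that
\[
\{a,b_j/f_j\}_0+\{a_0,q_j\}_F=0.
\]
\end{proposition}

\begin{proof}
Decompose $\{a,b_j/f_j\}_0$ under the rotations of $\bK_j$. On the non-invariant polynomials of degree at most $3$ the eigenvalues of $\{a_0,\cdot\}_F$ are $i\,m\cdot f$ with $|m|_1\le3$ and $m_j\ne0$. So this operator has an inverse there, of class $u^{-1}S(u)$. It remains to treat the invariant part, and here we must not divide by the other frequencies.

Use normal coordinates at the point in question. Write $b_j/f_j=\langle\mathsf Mp,p\rangle$, where $\mathsf M$ is the projector onto $\bK_j$ divided by $f_j$. Split $p=w+z$ with $w\in\bK_j$ and $z\perp\bK_j$. Let $e_1,e_2$ be an orthonormal basis of $\bK_j$ with $F(e_1,e_2)=f_j$. The term containing $V$ is linear in $w$. The invariant part of the cubic term $\langle(p\cdot\partial_x\mathsf M)p,p\rangle$ equals
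\[
|w|^2\Bigl(-f_j^{-2}\,\partial_zF(e_1,e_2)+\sum_{i=1,2}\langle(\partial_i\mathsf M)e_i,z\rangle\Bigr).
\]
Differentiating $\mathsf MF=F\mathsf M$ we get, for $w'\in\bK_j$,
\[
\langle(\partial_i\mathsf M)Fw',z\rangle=f_j^{-1}\partial_iF(z,w')-\langle(\partial_i\mathsf M)w',Fz\rangle.
\]
Take $w'=e_2/f_j$ for $i=1$ and $w'=-e_1/f_j$ for $i=2$. The terms with derivatives of $F$ add up to $-f_j^{-2}dF(e_1,e_2,z)=0$. So the invariant part is $|w|^2\langle\xi,Fz\rangle$ with $\xi\in u^{-b}S(u)$. Up to a sign it equals $\{a_0,|w|^2\langle\xi,z\rangle\}_F$.
\end{proof}

\begin{proposition}\label{pairs}
There is an integer $B\ge3$, depending only on $N$, with the following property. Let $\sd(y)\ge u$, $u^B\ge\kappa^{1/N}$ and $\delta=u^B\sigma(y)$. Then in $B(y,10\delta)$ there are $k$ pairs of symmetric operators
\[
G=2h^{-1}\bigl(\widehat{\ell\cdot p}+\mu\phi\bigr)+\varepsilon^{-1}\widehat q,\qquad
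L=\sum_{j\in I}c_jf_j(y)\bigl(b_j/f_j+\kappa q_j\bigr)^\wedge-\sv
\]
such that
\begin{equation}\label{GL}
i[G,A]-L\in u^2\cP(\delta),\qquad[A,L]\in h\kappa u^{-B}\cP(\delta).
\end{equation}
Here $c_j$ and $\sv=O(u^{-1})$ are constants and $q$ is a quadratic form in $p$. The field $\ell$, the function $\phi$ and the coefficients of $q,q_j$ belong to $\delta^{-1}S(\delta)$, and $\mu\se\in S(\delta)$.

In the generic case $k=1$ and $L=1$. In the general case $k\ge r-C(M)$ and the $k$ vectors $(c_j)$ are orthonormal. If all indices are $u$-regular at $y$, these vectors form the standard basis of $\bR^r$.
\end{proposition}

\begin{proof}
Take $\ell,\phi$ from Proposition \ref{sym}(i). For $\Gamma=\widehat{\ell\cdot p}+\mu\phi$ we have
\begin{equation}\label{Gamma}
\frac ih[\Gamma,\varphi]=\ell\varphi,\qquad\frac ih[\Gamma,P_k]=-\widehat{\partial_k\ell\cdot p}-\mu\se_k.
\end{equation}
So the symbol of $2ih^{-1}[\Gamma,A]$ is $(\mathcal L_\ell g^{-1})(p,p)-\ell V-2\mu\langle\se,p\rangle$, where $g^{-1}$ stands for $(g^{jk})$.

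At $y$ the first term is $-2\sum p_kp_l\partial_k\ell^l$. Since $\ell$ is vertical, each of its monomials has a factor from $\bK''$. Since $\mathcal L_\ell F(y)=d\se(y)=0$, the trace of $\nabla\ell(y)$ on $\bK_j$ equals $-c_j$, where $c_j=zf_j/f_j$. Hence this term equals $\sum c_jb_j$ plus eigenvectors of $\{\cdot,a_0\}_F$ with eigenvalues of modulus at least $\epsilon_0u$. We choose $q$ with constant coefficients so that $\{q,a_0\}_F$ cancels these eigenvectors at $y$, and we put $\sv=zV$.

Apart from the term with $\se$, the symbol of $i[G,A]-L$ now lies in $u^{-b}(\delta+\kappa)S(\delta)$. If $\sigma(y)\le2\kappa^{1/N}$, then $\mu\se\in u^{NB-b}S(\delta)$. Otherwise we make $\se=0$ by Proposition \ref{sym}(ii). Note that $\delta\ge\kappa^{2/N}$. For large $B$ we get \eqref{GL} from \eqref{quant} and Proposition \ref{action}.

It remains to choose $z$, using Proposition \ref{codim}(ii). In the generic case take $z$ orthogonal to $U$ and to all $\nabla f_j$, $j\in I$, with $zV=-1$. In the general case intersect $U^\perp$ with the range of the right inverse. The image of this intersection under $z\mapsto(c_j)$ has dimension at least $\#I-\dim U$, and we take an orthonormal basis of it. If all indices are regular, then $U=0$.
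\end{proof}

\section{Commutators and Traces}\label{s3}

We write $T\equiv0$, and call $T$ \emph{negligible}, if $\|T\|=O(h^\infty)$.

\subsection{An algebra of operators}\label{alg}

Let $\mathcal H^m$ be the Sobolev scale of $A$. For integer $m\ge0$ its norm is uniformly equivalent to $\sum_{|\beta|\le m}\|P^\beta w\|$. Given a class $\cP=\cP(\delta)$ with $\delta\ge\epsilon h$, let $\cA$ consist of finite sums of operators
\[
\int e^{it_0A}L_1e^{it_1A}\cdots L_le^{it_lA}\,d\mathsf m(t),\qquad L_i\in\cP,
\]
where all moments of $|\mathsf m|$ are uniformly bounded. Let $\cA_0$ be the ideal of $\cA$ generated by the operators $\varphi(A)$, $\varphi\in C_0^\infty$. Its elements are uniformly bounded from $\mathcal H^{-m}$ to $\mathcal H^m$ for all $m$. By Sobolev's inequality on balls of radius $h$, any $T$ bounded from $L^2$ to $\mathcal H^d$ satisfies
\begin{equation}\label{HS}
|Tw(x)|^2\le Ch^{-d}\|w\|^2,\qquad\|\varphi T\|_{\rm HS}^2\le Ch^{-d}\int|\varphi(x)|^2\,dx.
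\end{equation}

We shall constantly use Duhamel's formula
\[
[L,e^{itT}]=i\int_0^te^{it'T}[L,T]e^{i(t-t')T}\,dt'.
\]
Together with the factorization $\varphi=\varphi\varphi_1$, $\varphi_1\in C_0^\infty$, it has the following consequences.
\begin{itemize}
\item If $\ad_L\cP\subset v\cP$, then $\ad_L\cA_0\subset v\cA_0$.
\item If $\delta\ge\kappa$, then $[\cA,\cA_0]\subset\varepsilon\cA_0$, by \eqref{PP}.
\item If $T$ is self-adjoint and $\ad_L^lT=O(v^l)$ for all $l\ge1$, then the same holds for $\varphi(T)$ whenever $\varphi'\in C_0^\infty$.
\end{itemize}
In particular, let $J$ be a self-adjoint element of $\cA_0$ plus a constant, and let $\rho\ge\varepsilon$, $\delta\ge\kappa$. Then $e^{itJ/\rho}$ is bounded on every $\mathcal H^m$, with norm growing polynomially in $t$.

\subsection{Propagation}

\begin{proposition}\label{prop}
Let $Y$ be self-adjoint and let $\ad_Y^lT=O(\lambda^l)$ for all $l\ge0$. Let $\lambda\le h^\epsilon\Delta$.

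{\rm(i)} If $\dist(\Omega,\Omega')\ge\Delta$, then $1_\Omega(Y)\,T\,1_{\Omega'}(Y)\equiv0$.

{\rm(ii)} If $T$ is self-adjoint and $\|[Y,T]\|\le v$, then $1_{Y\le s}\,e^{itT}\,1_{Y\ge s+\Delta}\equiv0$ for $|t|\le\min(\epsilon'\Delta/v,\,h^{-3})$.
\end{proposition}

\begin{proof}
Put $\lambda'=(\lambda\Delta)^{1/2}$. Convolve $e^{izY}Te^{-izY}$ in $z$ with $\lambda'\varphi(\lambda'z)$, where $\hat\varphi\in C_0^\infty(-1,1)$ equals $1$ near $0$. Call the result $\widetilde T(z)$. By Taylor's formula $\widetilde T(0)\equiv T$. The operator $\widetilde T(0)$ moves the spectrum of $Y$ by at most $\lambda'$. This gives (i).

The function $\widetilde T(z)$ is entire, and $\|\widetilde T'(z)\|\le Cv$ for $|\operatorname{Im}z|\le1/\lambda'$. So the imaginary part of $e^{-Y/\lambda'}\widetilde T(0)e^{Y/\lambda'}$ is $O(v/\lambda')$. With $\widetilde T(0)$ in place of $T$, the operator in (ii) therefore has norm at most $\exp((Cv|t|-\Delta)/\lambda')$.
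\end{proof}

\subsection{Positive commutators}

The next statement is a form of spectral averaging \cite{CHM}. The complex deformation in its proof is in the spirit of \cite[Chapter 12]{DS}.

\begin{proposition}\label{aver}
Let $G,H,W$ be self-adjoint, with $H,W$ bounded, and let $S$ be of trace class. Put $\cD=i\ad_G$. Assume that, for some $0<\vartheta\le1$,
\[
\cD H+W\ge\vartheta,\qquad\|\cD^lH\|+\|\cD^{l-1}W\|\le C_l\vartheta^{-l}\quad(l\ge1).
\]
Then for $\vartheta^4|t|\ge1$ and every $m$
\[
|\Tr Se^{itH}|\le C_m(\vartheta^4|t|)^{-m}\max_{l\le m+1}\vartheta^l\|\cD^lS\|_1+|t|\sup_{|t'|\le|t|}\|We^{it'H}S\|_1.
\]
\end{proposition}

\begin{proof}
For $s=\vartheta^3z$, $|z|\le\epsilon$, put
\[
K(z)=\vartheta^{-4}e^{isG}(H+sW)e^{-isG},\qquad S(z)=e^{isG}Se^{-isG}.
\]
Then $K'\ge\frac12$ and $K^{(l)}=O(1)$ for $l\ge2$. Let $\lambda=\vartheta^4t$, say $\lambda>0$. We have $\Tr S(z)e^{i\lambda K(z)}=\Tr Se^{it(H+sW)}$. By Duhamel's formula this differs from $\Tr Se^{itH}$ by at most the last term of the estimate.

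Average it with a weight $\varphi\in C_0^\infty(-\epsilon,\epsilon)$ of integral $1$. Extend $\varphi,S,K$ to $z+iy$ by their Taylor polynomials of degree $m$. For $0\le y\le\epsilon$ we have $\operatorname{Im}K\ge y/4$, so $\|e^{i\lambda K}\|\le e^{-\lambda y/4}$. The $\bar\partial$-derivative of the integrand is at most $C\lambda y^me^{-\lambda y/4}$ times the maximum in the statement. Stokes' formula finishes the proof.
\end{proof}

\subsection{Smooth functions of the operator}

\begin{proposition}\label{expan}
Let $\varphi$ be supported in a fixed interval, and let $|\varphi^{(l)}|\le C_l\eta^{-l}$, $\eta\le1$. Then
\[
h^d\varphi(A)(y,y)=c_0(\varphi;y)+h^2c_2(\varphi;y)+O(h^4\eta^{-20}),\qquad|c_2|\le C\eta^{-20}.
\]
The coefficients are linear in $\varphi$. They depend on $\varepsilon$ but not on $h$. For $y\notin\Sigma$
\begin{equation}\label{c0}
c_0(\varphi;y)=(2\pi)^{-r}\varepsilon^r\sum_\alpha\varphi(E_\alpha(y))\,f_1\cdots f_r\sqrt g.
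\end{equation}
\end{proposition}

\begin{proof}
We rescale as in \cite{DLM}. Put $x=y+hz$ and pass to the radial gauge. The left-hand side becomes $\varphi(A_h)(0,0)$. Here $A_h$ has the coefficients $g^{jk}(y+hz)$, $V(y+hz)$ and the momenta
\[
D_k-\varepsilon\sum_j\int_0^1tz_jF_{jk}(y+thz)\,dt.
\]
For fixed $\varepsilon$ this family is defined for $|h|\le1$. The reflection $z\mapsto-z$ shows that $\varphi(A_h)(0,0)$ is even in $h$. The operator $A_0$ has a constant field, which gives \eqref{c0}.

The operator $\partial_h^lA_h$ is a polynomial in the momenta whose coefficients, with all their derivatives, are $O(\langle z\rangle^{3l})$. Moving a factor $z_j$ through $e^{itA_h}$ costs a factor $\langle t\rangle$ and one derivative.

Take a fixed $\chi\in C_0^\infty$ equal to $1$ on $\supp\varphi$, and put $w_h=\chi(A_h)\delta_0$. By subsection \ref{alg}, the vectors $z^\beta\partial_h^lw_h$ are uniformly bounded in all Sobolev spaces of $A_h$. Duhamel's formula now gives
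\[
|\partial_h^l\langle e^{itA_h}w_h,w_h\rangle|\le C\langle t\rangle^{4l}.
\]
Integrating against $\hat\varphi(t)=O(\langle\eta t\rangle^{-\infty})$, we see that the derivatives of $\varphi(A_h)(0,0)$ of order at most $4$ are $O(\eta^{-17})$.
\end{proof}

\section{Estimates}\label{s4}

Put $\varsigma=1/(NB)$ and $\nu=\varsigma/200$. We choose $d_0$ so that for $d\ge d_0$ Proposition \ref{codim}(i) holds, and so that in the general case of Proposition \ref{pairs}
\begin{equation}\label{d0}
k\ge(1-\nu)r\ge2M.
\end{equation}
We may assume that $h\le h_0$, since otherwise the theorems are trivial. By linearity we may assume that $\psi=\psi_0^2$ with real $\psi_0\in C_0^\infty$. In the general case we assume in this section that
\begin{equation}\label{K}
h\ge\varepsilon^K
\end{equation}
for some fixed $K$, which may depend on $d$.

Fix cut-off functions $\chi,\chi_1\in C_0^\infty(\bR)$ with values in $[0,1]$, such that $\chi=1$ on $[-\sup|V|,1]$ and $\chi_1=1$ near $\supp\chi$. Let $H\in\cA_0$ be a real function of $A$ which coincides with $A$ on $\supp\chi_1$.

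Let $\Theta(\lambda)=\theta(-\lambda)$. Define $\Theta_\eta$ by $\hat\Theta_\eta(t)=\bar\chi(\eta t)\hat\Theta(t)$, where $\bar\chi\in C_0^\infty(-1,1)$ is even and equals $1$ on $[-\frac12,\frac12]$. Then $|\Theta-\Theta_\eta|\le C\langle\lambda/\eta\rangle^{-2}$. Put
\[
\sN=h^d\int e(x,x,0)\psi\,dx,\qquad\sN_\eta=h^d\Tr\psi_0(\chi^2\Theta_\eta)(A)\psi_0.
\]
The goal of this section is the following statement.

\begin{proposition}\label{main}
For $h^{1/200}\le\eta,\eta'\le h^{1/1000}$
\[
|\sN-\sN_\eta|\le C(\cR+\varepsilon^r),\qquad|\sN_\eta-\sN_{\eta'}|\le C(h^3+\varepsilon^r).
\]
In the generic case the terms $\varepsilon^r$ are absent.
\end{proposition}

\subsection{The partition}

Let $u_n=u_0^{2^n}$ for $0\le n\le n_*$, where $n_*\ge1$ is the first index with $u_n\le h^{\varsigma/4}$. Then all $u_n>h^{\varsigma/2}$. Below $C^n$ stands for $C^{n+1}$; this quantity is $O(u_n^{-\epsilon})$ for every $\epsilon>0$. At stage $n$ we construct a partition of unity depending on $u=u_n$. There are two kinds of stages.

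\medskip\noindent
\emph{Drift stage: $u\ge\kappa^\varsigma$.} Take a partition $\sum\psi_y^2=1$ on $B(0,\frac32)$. Here $\psi_y\in S(\delta)$ is supported in the \emph{cell} $B(y,\delta)$, $\delta=u^B\sigma(y)\ge\kappa^{2/N}$, and the balls $B(y,100\delta)$ have bounded overlap. This is possible because $\sigma$ is Lipschitz.

A cell is \emph{bad} if $\sd(y)<u$. For each other cell take the pairs $(G_i,L_i)$ of Proposition \ref{pairs}. Cut off the symbols of $G_i$ and of $L_i+\sv_i$ between the radii $9\delta$ and $10\delta$. Let $\zeta\in S(\delta)$ be a cut-off function equal to $1$ in $B(y,5\delta)$ and supported in $B(y,6\delta)$. Put $\rho=\max(u,\varepsilon^{1-\nu})$ in the general case and $\rho=u$ in the generic case.

\medskip\noindent
\emph{Momentum stage: $u<\kappa^\varsigma$.} This occurs only for weak fields, since it implies $\varepsilon<h^{1/2}$. We use a single cell, with $\psi_y=\zeta=1$. Put $k=d$, $\rho=\delta=u$, and
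\[
G_i=-x_i/h,\qquad L_i=i[G_i,A]=\Bigl(\sum_jg^{ij}p_j\Bigr)^\wedge,\qquad\sv_i=0.
\]

For both kinds of stages define the bounded self-adjoint operators
\begin{equation}
J_i=\zeta\chi_1(A)(L_i+\sv_i)\chi_1(A)\zeta-\sv_i.
\end{equation}
Take smooth functions with $\omega_-^2+\omega_0^2+\omega_+^2=1$, $\supp\omega_0\subset[-2,2]$ and $\supp\omega_\pm\subset\pm[1,\infty)$. We call
\[
K=\omega_\pm(J_i/\rho)\,\omega_0(J_{i-1}/\rho)\cdots\omega_0(J_1/\rho)\psi_y
\]
the \emph{escaping factors}, and
\[
R=\omega_0(J_k/\rho)\cdots\omega_0(J_1/\rho)\psi_y
\]
the \emph{residual factors}. A bad cell has the single residual factor $R=\psi_y$. In the generic case $J_1=1$ at drift stages, so there only bad cells give non-zero residual factors.

At a drift stage we also split according to the size of the Pfaffian. Put $\gamma_0=u^{-B}\kappa^{1/2}$. Take a dyadic partition $\sum\beta_\gamma^2(\varpi)=1$, $\gamma=2^l\gamma_0$, $l\ge0$. On $\supp\beta_\gamma$ we have $|\varpi|\le2\gamma$, and also $|\varpi|\ge\gamma/2$ if $\gamma>\gamma_0$. At a momentum stage put $\beta_\gamma=1$.

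We apply each stage to what is left by the previous one. Define the \emph{escaping} and the \emph{residual elements} of stage $n$ by
\begin{equation}
Q=\beta_\gamma K_nR_{n-1}\cdots R_0\psi_0\chi(A),\qquad T=R_nR_{n-1}\cdots R_0\psi_0\chi(A).
\end{equation}
Then
\begin{equation}\label{unity}
\chi(A)\psi\chi(A)=\sum_{n\le n_*}\ \sum_QQ^*Q+\sum_{T\text{ of stage }n_*}T^*T.
\end{equation}
A factor of a drift stage maps into functions supported in $B(y,6\delta)$. So in a non-zero element the successive cells are close to each other and have comparable $\sigma$. Each point is close to the last drift cell of at most $C^n$ elements with a given $\gamma$. The total number of elements is polynomial in $h^{-1}$.

Proposition \ref{prop}(i) gives three properties. By interpolation, the negligible terms in them are negligible in all Sobolev norms.

\medskip\noindent
(L) \emph{All our operators move supports by at most $h^{2/3}$, modulo negligible terms.}

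Indeed, their $l$-fold commutators with a function of class $S(h^{2/3})$ are $O((h^{1/3}/u)^l)$. This also applies to each factor in the Duhamel integrals. So in a product containing a cut-off function, we may discard all coefficients outside a neighbourhood of its support, provided they are polynomially bounded in $h^{-1}$.

\medskip\noindent
(J) \emph{If $J$ belongs to stage $n$, the factors of an element of stage $n$ move the spectrum of $J$ by $o(\rho)$, modulo negligible terms.}

At a momentum stage their $l$-fold commutators with $J$ are $O((\varepsilon/u)^l)$, and $\varepsilon/u^2\le h^{1/4}$. Consider a drift stage, and let $J'$ belong to the same or an earlier stage. The leading symbols of $A,L,L'$ commute with respect to $\{\cdot,\cdot\}_F$. Hence $[J,J']$ and $[J,A]$ lie in $h\delta^{-2}\cA_0\subset\varepsilon u\cA_0$. So the $l$-fold commutators are $O(\varepsilon^l)$. If $J$ is not constant, then $\varepsilon/\rho\le\varepsilon^\nu\le h^{\nu/K}$ by \eqref{K}.

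\medskip\noindent
(E) \emph{If an element involves a non-constant $J$, its factors move the spectrum of $A$ by $o(1)$, modulo negligible terms.}

Indeed, each commutator with $A$ gains $\varepsilon/\rho\le h^\epsilon$.

\subsection{Residual elements}

\begin{proposition}\label{dens}
Let $T$ be a residual element of stage $n$ whose last cell is not bad. Then $|Tw(z)|^2\le C^nh^{-d}\rho^k\|w\|^2$ for almost all $z$.
\end{proposition}

\begin{proof}
Let $\|w\|=1$ and $w'=Tw$. By (L) and (E), products of the $L_i$ act on $w'$ as the same products of the $J_i$, modulo negligible terms. By (J) and (E),
\begin{equation}\label{mom}
\|L_{i_1}\cdots L_{i_l}w'\|_{\mathcal H^m}\le C^n\rho^l.
\end{equation}

At a momentum stage it follows that $\|P^\beta w'\|\le C^n\rho^{|\beta|}$. Since $\varepsilon\le\rho^2$, Sobolev's inequality on a ball of radius $h/\rho$ gives the result.

At a drift stage let $z\in B(y,2\delta)\setminus\Sigma$. Freeze $g^{jk}$ and $V$ at $z$, and replace the $V_j$ by their Taylor polynomials of degree one. We obtain an operator $A^z$ and commuting oscillators $b_j^z$ with the eigenvalues $(2\alpha_j+1)\varepsilon f_j(z)$. Their joint projectors satisfy $\Pi_\alpha(z,z)\le Ch^{-d}\prod_j\varepsilon f_j$.

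Put $L^z=\sum c_jb_j^z-\sv$. Let $\xi\in S(\kappa^{2/3})$ be supported in $B(z,\kappa^{2/3})$, with $\xi(z)=1$. On its support $L^z-L\in\rho\cP(\kappa)$ and $A^z-A\in\kappa^{1/3}\cP(\kappa)$. Since $\varepsilon\le\rho$, induction and \eqref{PP} give $(L^z)^m\xi\in\sum_l\rho^{m-l}\cP(\kappa)L^l$. By \eqref{mom}, for all $m$
\begin{equation}\label{weight}
\|\mathsf w^m\xi w'\|\le C_m^n,\qquad\mathsf w=1+\sum_jb_j^z+\rho^{-1}\sum_i|L_i^z|.
\end{equation}
The joint spectrum of the $b_j^z$ is a lattice with steps $2\varepsilon f_j\le C\rho$, and the $k$ vectors $(c_j)$ are orthonormal. Hence $\sum_\alpha\mathsf w(\alpha)^{-2m}\prod_j\varepsilon f_j\le C\rho^k$ for large $m$. Now apply the Cauchy--Schwarz inequality to $w'(z)=\sum_\alpha(\Pi_\alpha\xi w')(z)$.
\end{proof}

For bad cells we use \eqref{HS} and Proposition \ref{measure}. Together with \eqref{d0} this gives, for sums over the residual elements of stage $n$,
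\begin{equation}\label{mass}
\begin{aligned}
h^d\sum_T\|T\|^2_{\rm HS}&\le C^n\bigl(u_n^M+\varepsilon^{(1-2\nu)r}\bigr),\\
h^d\sum_T\|1_{|\varpi|\le3\gamma}T\|^2_{\rm HS}&\le C^n\gamma\bigl(u_n^{M/3}+\varepsilon^{(1-2\nu)r}\bigr).
\end{aligned}
\end{equation}
The terms with $\varepsilon$ occur only at drift stages in the general case.

\begin{proposition}\label{last}
For $\eta\le h^{1/1000}$, the sum over the residual elements of stage $n_*$ satisfies
\[
h^d\sum_T\|T\langle A/\eta\rangle^{-1}\|_{\rm HS}^2\le C(h^3+\varepsilon^r).
\]
In the generic case the term $\varepsilon^r$ is absent.
\end{proposition}

\begin{proof}
Let $u=u_{n_*}$. Then $u^M\le h^5$. By \eqref{mass} we need only consider a drift stage in the general case with $\varepsilon^{(1-2\nu)r}>h^4$. Then $u\le\varepsilon^{r\varsigma/24}$, and therefore
\[
u\le\varepsilon,\qquad\varepsilon^{-2\nu r}\le u^{-1/2},\qquad\rho=\varepsilon^{1-\nu}.
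\]
We have to integrate over $z$ the quantity $h^d\sum_T\sup_{\|w\|=1}|w'(z)|^2$, where now $w'=T\langle A/\eta\rangle^{-1}w$. By Proposition \ref{dens}, the exceptional set of Proposition \ref{measure} contributes at most $C^nu^{1/2}\varepsilon^r\le C\varepsilon^r$.

Let $z$ lie outside this set. Then all indices are $u$-regular at the centre of the last cell, so $L_j^z=b_j^z-\sv_j$ for $j=1,\dots,r$. By \eqref{weight}, the levels $\alpha$ outside the box $\{|L_j^z|\le\varepsilon^{1-2\nu}\text{ for all }j\}$ contribute negligibly to $w'(z)$.

The difference $m$ of two points of the box satisfies
\[
\prod_j(1+|m_j|)\le C\varepsilon^{-2\nu r}|\varpi|^{-1}\le u^{-2}.
\]
By \eqref{sep}, the numbers $E_\alpha(z)$ for $\alpha$ in the box are separated by $\varepsilon u^7\ge u^8$. So at most one of them, say $E_{\bar\alpha}$, has modulus less than $u^8/2$.

We have $\eta\le u^{20}$ and $\kappa^{1/3}\le u^{20}$. The commutator estimates in (J) give $\|[A,T]\|\le\kappa^{1/2}$. Hence $\|A^z\xi w'\|\le Cu^{20}$. So the levels in the box other than $\bar\alpha$ contribute at most $Cu^{24}\varepsilon^{(1-2\nu)r}\le u\varepsilon^r$ to $h^d|w'(z)|^2$. This absorbs the overlap $C^n$.

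Finally, $\bar\alpha$ depends only on $z$ and on the last cell, and boundedly many such cells are close to $z$. The contribution of $\bar\alpha$, summed over $T$, is at most
\[
Ch^d\,\Pi_{\bar\alpha}(z,z)\Bigl\|\sum_TTT^*\Bigr\|\le C\varepsilon^r\Bigl\|\sum_TTT^*\Bigr\|.
\]
Each $T$ is a product of self-adjoint operators which commute up to $O(h^\epsilon)$. By (L) and the bound on the overlap, $\sum TT^*=\sum T^*T+O(C^nh^\epsilon)$. This is bounded, by \eqref{unity}.
\end{proof}

\subsection{Escaping elements}

Let $Q$ be an escaping element of stage $n$. Let $G,L,J,\sv$ correspond to its factor $\omega_\pm(J/\rho)$. Changing their signs if necessary, we assume that this factor is $\omega_+$. We use the group $e^{itA}$, so that time is measured in units of $h$. Put
\begin{equation}\label{times}
T_0=\delta^{-30},\qquad T_1=\frac{u^2}v,\qquad v=\begin{cases}h\kappa\gamma^{-2}\sigma(y)^{-1}u^{-4B}&\text{at a drift stage,}\\\varepsilon&\text{at a momentum stage.}\end{cases}
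\end{equation}
Then $2T_0\le h^{-1/1000}$ and $h^{-1/3}\le T_1\le h^{-3}$. At a drift stage $h\kappa u^{-B}\le v\le Ch\delta^{-2}\le\varepsilon$.

\begin{proposition}\label{conf}
For $|t|\le T_1$ we have $1_{J\le0.7\rho}\,e^{itA}Q^*\equiv0$. At a drift stage we also have $1_{|x-y|>4\delta}\,e^{itA}Q^*\equiv0$.
\end{proposition}

\begin{proof}
Note that $e^{itA}Q^*=e^{itH}Q^*$, and that $1_{J\le0.9\rho}Q^*\equiv0$ by (J). At a momentum stage $\ad_J^lH=O(\varepsilon^l)$, and Proposition \ref{prop}(ii) applies. Consider a drift stage.

\smallskip\noindent
(i) Let $\beta\in S(\delta)$ equal $1$ in $B(y,3\delta)$ and be supported in $B(y,4\delta)$. In the inner zone $\gamma=\gamma_0$ put $Y=6\beta$. In the outer zone $\gamma>\gamma_0$ put
\[
\phi'=100\gamma^{-2}\varpi^2\beta,\qquad\ell'=-100\gamma^{-2}(2\beta X+\varpi\Lambda\,d\beta),\qquad Y=\phi'+\kappa\,\widehat{\ell'\cdot p}.
\]
Then $\iota_{\ell'}F+d\phi'=0$ and $\ell'\in\gamma^{-2}u^{-B}S(\delta)$. In both zones $Y$ is self-adjoint and vanishes outside $B(y,4\delta)$. Also $\ad_Y\cP(\delta)\subset v\cP(\delta)$; in the outer zone this follows from \eqref{Gamma}.

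\smallskip\noindent
(ii) We claim that $1_{Y\le3}Q^*\equiv0$. In the inner zone this is (L).

In the outer zone choose cut-off functions $\xi,\xi_1\in S(\kappa^{1/2})$ such that $\xi Q^*\equiv Q^*$, $\xi_1=1$ near $\supp\xi$, and $\phi'\ge6$ on $\supp\xi_1$. Let $\omega$ be a cut-off function equal to $1$ on $(-\infty,4]$ and to $0$ on $[5,\infty)$. Put $\mathsf T=\omega(Y)\xi_1$ and $\mathsf K=\chi_1(A)^2$.

Since $\ell'\phi'=0$, the operators $Y$ and $\phi'$ commute. Since $\omega(\phi')\xi_1=0$ and $\kappa|\ell'|\le Cu^B$,
\[
\|\mathsf T\chi_1(A)\|\le C\|(Y-\phi')\xi_1\chi_1(A)\|\le Cu^B\le\tfrac1{10}.
\]
Therefore $\mathsf K'=\mathsf K-(1-\mathsf T^*\mathsf T)\le\frac1{10}$.

Take $\varphi\in C_0^\infty(\frac12,2)$ with $\varphi(1)=1$. Then $\varphi(\mathsf K')=0$ and $\varphi(\mathsf K)Q^*=Q^*$. We have $\ad_Y^l\xi=O(h^{l/2})$. So (L) and Proposition \ref{prop}(i) give
\[
1_{Y\le3}\,\xi\,e^{it\mathsf K}(1-\mathsf T^*\mathsf T)\equiv0,
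\]
with bounds growing polynomially in $t$. By Duhamel's formula $1_{Y\le3}\,\xi\,(\varphi(\mathsf K)-\varphi(\mathsf K'))\equiv0$. The claim follows.

\smallskip\noindent
(iii) Since $vT_1=u^2$, Proposition \ref{prop}(ii) gives $1_{Y\le2}\,e^{itH}Q^*\equiv0$. This proves the second assertion.

Let $Z$ be a smooth function of $Y$, equal to $0$ for $Y\le\frac12$ and to $1$ for $Y\ge1$. Put $H_1=ZHZ$. By Duhamel's formula $e^{itH}Q^*\equiv e^{itH_1}Q^*$. We have $[J,Y]\in v\cA_0$. By (L) and \eqref{GL}, $\|Z[J,H]Z\|\le Ch\kappa u^{-B}$. Hence $\|[J,H_1]\|\le Cv$ and $\ad_J^lH_1=O(\varepsilon^l)$. Since $vT_1=u^2\ll\rho$, Proposition \ref{prop}(ii) proves the first assertion. (For constant $J$ there is nothing to prove.)
\end{proof}

Define a positive measure by $\sn_Q(\varphi)=h^d\Tr Q\varphi(A)Q^*$. At a drift stage let $\Omega_Q=B(y,2\delta)\cap\{|\varpi|\le3\gamma\}$. At a momentum stage let $\Omega_Q$ be the doubled last drift cell of $Q$, or $\bB$ if there is none.

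\begin{proposition}\label{noreturn}
For $T_0\le|t|\le T_1$ and every $m$
\[
|\sn_Q(e^{it\lambda})|\le C_m^n|t|^{-m}\mes\Omega_Q+O(h^\infty).
\]
\end{proposition}

\begin{proof}
At a drift stage let $\zeta'\in S(\delta)$ equal $1$ in $B(y,7\delta)$ and be supported in $B(y,8\delta)$. At a momentum stage let $\zeta'=1$. We apply Proposition \ref{aver} to $G$, $H_2=\zeta'H\zeta'$ and $S=Q^*Q$, with $\vartheta=\delta^6$.

\smallskip\noindent
(i) \emph{Positivity.} Put $\Pi=\chi_1(A)\zeta$ and $\mathsf M=\cD H_2+\sv$. By (ii) below, $\|\mathsf M\|\le C\delta^{-2}$. We have $\chi_1(A)[G,H-A]\chi_1(A)=0$. So (L) and \eqref{GL} give $\Pi^*\mathsf M\Pi=J+\sv+O(u^2)$. By the Cauchy--Schwarz inequality,
\[
\mathsf M\ge\Pi^*\mathsf M\Pi-\frac\rho8-\frac{8\|\mathsf M\|^2}\rho(1-\Pi)^*(1-\Pi).
\]
Let $\omega\ge0$ be smooth, equal to $1$ on $(-\infty,0.5]$ and to $0$ on $[0.6,\infty)$. Put
\[
W=C\delta^{-5}\bigl((1-\Pi)^*(1-\Pi)+\omega(J/\rho)\bigr).
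\]
Then $\cD H_2+W\ge\rho/4\ge\vartheta$. By Proposition \ref{conf}, for $|t|\le T_1$ we have $e^{itH_2}Q^*\equiv e^{itA}Q^*$ and $We^{itH_2}Q^*\equiv0$. Since $\|Q\|_1$ is polynomially bounded, the last term in Proposition \ref{aver} is negligible.

\smallskip\noindent
(ii) \emph{Commutator bounds.} At a momentum stage $\cD$ preserves $\cP(\kappa)$.

At a drift stage, by (L), only the coefficients in $B(y,9\delta)$ matter. Enlarge $\cP(\delta)$ to a class $\cP$ by allowing coefficients $\varphi(x,\varpi/\gamma)$, where $\varphi(x,s)$ is of class $S(\delta)$ in $x$ and is a symbol of order $0$ in $s$. From $\mathcal L_\ell F=d\se$ we get
\[
\ell\varpi+\varpi\operatorname{div}\ell\in\kappa\delta^{-1}S(\delta),\qquad\text{and}\qquad\kappa\delta^{-1}\le\gamma.
\]
Together with \eqref{Gamma} and the argument for \eqref{PP}, this shows that $\cD\cP\subset\delta^{-2}\cP$.

In both cases each application of $\cD$ costs at most $\delta^{-2}$ on $H_2$, $\Pi$, $J$ and the cut-off functions. It costs at most $\delta^{-3}$ on the functions of $J/\rho$ and on the similar factors of earlier stages. So the assumptions on $H_2$ and $W$ hold. By \eqref{HS},
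\[
\vartheta^l\|\cD^lS\|_1\le C_l^nh^{-d}\mes\Omega_Q+O(h^\infty).
\]

At a drift stage $G$ need not be essentially self-adjoint. We replace it by $\bar\chi(A/\lambda)G\bar\chi(A/\lambda)$ and let $\lambda\to\infty$ with $h$ fixed. The operators $H_2,W,S$ are smoothing modulo constants, so all the commutators converge.

It remains to note that $\vartheta^4|t|\ge|t|^{1/5}$ for $|t|\ge T_0$.
\end{proof}

\subsection{Tauberian estimates}

\begin{proof}[Proof of Proposition \ref{main}]
(i) We use \eqref{unity}. The residual elements are covered by Proposition \ref{last}. For $T_1^{-1}\le\eta,\eta'\le h^{1/1000}$, the Fourier transform of $\Theta_\eta-\Theta_{\eta'}$ is bounded and supported in $\frac12h^{-1/1000}\le|t|\le T_1$. By Proposition \ref{noreturn}, $\sn_Q(\Theta_\eta-\Theta_{\eta'})=O(h^\infty)$. This proves the second estimate.

For the first estimate we may now take $\eta=T_1^{-1}$ for each $Q$. Choose $\varphi\asymp\langle\lambda\rangle^{-2}$ with $\supp\hat\varphi\subset[-1,1]$. Then $|\Theta-\Theta_\eta|\le C\varphi(T_1\lambda)$. Split the Fourier transform of $\varphi(T_1\lambda)$ by means of $\bar\chi(t/2T_0)$. The part with small $t$ gives a function bounded by $CT_0T_1^{-1}\langle T_0\lambda\rangle^{-2}$. To the other part we apply Proposition \ref{noreturn}. Modulo $O(h^\infty)$ we get, for every $m$,
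\begin{equation}\label{taub}
|\sn_Q(\Theta-\Theta_\eta)|\le\frac C{T_1}\Bigl(T_0\,\sn_Q\bigl(\langle T_0\lambda\rangle^{-2}\bigr)+C_m^nT_0^{-m}\mes\Omega_Q\Bigr).
\end{equation}

\smallskip\noindent
(ii) \emph{Momentum stages.} Apply \eqref{mass} to stage $n-1$; for $n=0$ use \eqref{HS}. Recall that $u_{n-1}=u^{1/2}$, $u<\kappa^\varsigma$ and $\varepsilon<h^{1/2}$. The sum of \eqref{taub} over the stage is at most
\[
C^n\varepsilon u^{-32}\bigl(u^{M/2}+\varepsilon^{r/2}\bigr)\le Cu\,\varepsilon\kappa^2=Cu\,h\kappa.
\]
The sum over $n$ is $O(h\kappa)$.

\smallskip\noindent
(iii) \emph{Drift stages.} Group together the elements with the same $n$ and $\gamma$ and with $\sigma(y)\asymp s$, where $s$ is dyadic. In a group $T_0\asymp(su^B)^{-30}$. Let $\sn$ be the sum of the $\sn_Q$ over the group. By (L), the factor $\beta_\gamma$ localizes the whole element to $\{|\varpi|\le3\gamma\}$. So \eqref{mass} gives
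\begin{equation}\label{b1}
\sn(1)\le C^n\gamma\bigl(u^{M/6}+\varepsilon^{r/2}\bigr),
\end{equation}
without the last term in the generic case.

If the field has full rank on $\supp\psi$, then $\gamma\asymp s\asymp1$. By \eqref{times}, \eqref{taub} and \eqref{b1}, the drift stages contribute at most $Ch\kappa+Ch\varepsilon^{r/2}$. Since $h\varepsilon^{r/2}\le h^2+\varepsilon^r$, this case is finished.

In the degenerate case we need a second bound. Summing first over $\alpha_1$ in \eqref{c0}, we get from Proposition \ref{expan}
\[
h^d\bigl(\chi^2(A)\langle T_0A\rangle^{-2}\bigr)(x,x)\le C\bigl(T_0^{-1}+f_1(x)\bigr).
\]
By (L), the group is localized to $\{|\varpi|\le3\gamma,\ |X|\le Cs\}$. Hence \eqref{m1} and \eqref{m2} give
\begin{equation}\label{b2}
T_0\,\sn\bigl(\langle T_0\lambda\rangle^{-2}\bigr)\le C\gamma s^{3/2}+CT_0\gamma^2.
\end{equation}
The geometric mean with the weights $\frac1{200}$ and $\frac{199}{200}$ shows that $\min(T_0u^{M/6},s^{3/2})\le Cs^{5/4}u^{5B}$. So by \eqref{b1} and \eqref{b2}, the sum of \eqref{taub} over the group is at most
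\[
C^n\,\frac{h\kappa}{\gamma^2s\,u^{4B+2}}\Bigl(\gamma s^{5/4}u^{5B}+T_0\gamma^2+T_0\gamma\,\varepsilon^{r/2}\Bigr).
\]
The first term sums over $n$, $s\le C$ and $\gamma\ge\kappa^{1/2}$ to $O(h\kappa^{1/2})$.

For the other two terms note that $C^nT_0s^{-1}u^{-4B-2}\le C\kappa^{-70/N}$, and that there are $O(|\log\kappa|^3)$ groups. So they sum to $O(h\kappa^{3/4})$ and $O(h\varepsilon^{r/2})$ respectively. The last one is absent in the generic case.
\end{proof}

\section{Calculations}\label{s5}

It remains to compare $\sN_\eta$ with the Magnetic Weyl Expression. We keep $\varepsilon$ fixed and apply Proposition \ref{main} with other values of the Planck constant. Put
\[
\mathsf c_l(\varphi)=\int c_l(\chi^2\varphi;x)\psi(x)\,dx,\qquad\text{so that}\qquad\mathsf c_0(\Theta)=h^d\int\MW(x,0)\psi\,dx.
\]
For $m\in\bZ$ let $h_{(m)}=h^{2^m}$, $\eta_m=h_{(m)}^{1/500}$ and $\Delta_m=\Theta_{\eta_{m+1}}-\Theta_{\eta_m}$. In the general case we may assume that $\varepsilon$ is small, since otherwise Theorem \ref{thm1} is trivial. We put $K_1=5000(r+1)$ and take $K=K_1+1$ in \eqref{K}.

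\begin{proposition}\label{coef}
Let $h_{(m)}\le\min(\varepsilon,h_0)$. In the general case assume also that $h_{(m)}>\varepsilon^{K_1}$. Then
\[
|\mathsf c_0(\Delta_m)|+h_{(m)}^2|\mathsf c_2(\Delta_m)|\le C\bigl(h_{(m)}^3+\varepsilon^r\bigr).
\]
In the generic case the term $\varepsilon^r$ is absent.
\end{proposition}

\begin{proof}
Let $h'$ be $h_{(m)}$ or $h_{(m)}/2$, and let $\mu'=\varepsilon/h'\ge1$. The second estimate of Proposition \ref{main} and Proposition \ref{expan} give
\[
\mathsf c_0(\Delta_m)+h'^2\mathsf c_2(\Delta_m)=O\bigl(h_{(m)}^3+\varepsilon^r\bigr).
\]
Solve these two equations for $\mathsf c_0$ and $\mathsf c_2$.
\end{proof}

Assume for the moment that, in the general case, $h>\varepsilon^{K_1}$. Let $m_-\le0$ be the smallest $m$ with $h_{(m)}\le\min(\varepsilon,h_0)$. Then $h_{(m_-)}\ge\epsilon\,\varepsilon^2$, and Proposition \ref{expan} gives $|\mathsf c_2(\Theta_{\eta_{m_-}})|\le C/\varepsilon$. Adding the estimates of $\mathsf c_2(\Delta_m)$ for $m_-\le m<0$, we get
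\[
h^2|\mathsf c_2(\Theta_{\eta_0})|\le C(h^2/\varepsilon+\varepsilon^r)=C(h\kappa+\varepsilon^r).
\]
So by Propositions \ref{main} and \ref{expan}
\begin{equation}\label{fin}
|\sN-\mathsf c_0(\Theta_{\eta_0})|\le C(\cR+\varepsilon^r),
\end{equation}
again without $\varepsilon^r$ in the generic case.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{coef}, $\sum_{m\ge0}|\mathsf c_0(\Delta_m)|\le Ch^3$. At almost every point the frequencies are simple and non-zero and $\sd>0$. There $\nabla E_\alpha\ne0$, by condition (c) with $I=\{1,\dots,r\}$. So the sets $\{E_\alpha=0\}$ have measure zero, and $\mathsf c_0(\Theta_{\eta_m})\to\mathsf c_0(\Theta)$ by dominated convergence. With \eqref{fin} this gives $|\sN-\mathsf c_0(\Theta)|\le C\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply \eqref{sep} with $u=\varepsilon^{r+1}$. If two levels $E_\alpha(x)$ lie in $\supp\chi$, the difference $m$ of their indices satisfies $\prod(1+|m_j|)\le C\varepsilon^{-r}|\varpi|^{-1}$. So outside a set of measure $O(u)$ these levels are separated by $u^8$. By \eqref{c0},
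\begin{equation}\label{win}
|\mathsf c_0(\Theta-\Theta_\eta)|\le C\mathsf c_0\bigl(\langle\lambda/\eta\rangle^{-2}\bigr)\le C\varepsilon^r\qquad\text{for }\eta\le u^9.
\end{equation}
This applies to $\eta=\eta_m$ as soon as $h_{(m)}\le\varepsilon^{K_1}$.

Let $h>\varepsilon^{K_1}$, and let $m_+$ be the first index with $h_{(m_+)}\le\varepsilon^{K_1}$. Since $h\le\varepsilon$, we have $m_+\le1+\log_2K_1$. Add \eqref{fin}, the estimates of $\mathsf c_0(\Delta_m)$ for $0\le m<m_+$, and \eqref{win} with $\eta=\eta_{m_+}$. We obtain $|\sN-\mathsf c_0(\Theta)|\le C(\cR+\varepsilon^r)$.

Finally, let $h\le\varepsilon^{K_1}$. Then \eqref{win} holds with $\eta=\eta_0$, and $h^2\eta_0^{-20}\le h\le\varepsilon^r$. Proposition \ref{expan}, applied to $\chi^2\Theta_{\eta_0}$ and to $\chi^2\langle\lambda/\eta_0\rangle^{-2}$, gives
\[
|\sN_{\eta_0}-\mathsf c_0(\Theta_{\eta_0})|+|\sN-\sN_{\eta_0}|\le C\varepsilon^r.
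\]
Together with \eqref{win} this completes the proof.
\end{proof}

\end{document}
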